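# Tight bounds for estimating single-linkage clustering costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Sohler and Xu approximate the single-linkage cost profile of a graph of average degree $d$ with weights in $\{1,\dots,W\}$ in time $O(d\sqrt W\varepsilon^{-3}\log^4(dW/\varepsilon))$. They prove a lower bound of $\Omega(d\sqrt W\varepsilon^{-2})$ queries. We improve both bounds and show that the query complexity is
$$\Theta\big(d\cdot\min\{n,\ \varepsilon^{-2}\sqrt W\log W\}\big).$$
Our algorithm runs in expected time $O(d\varepsilon^{-2}\sqrt W\log W)$, accepts real weights, and does not need to know $d$. The same methods give tight bounds for the similarity version of the problem and for estimating the weight of a minimum spanning tree.

## 1. Introduction

### 1.1 The problem

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices, average degree $d=2|E|/n$, and weights in $[1,W]$, where $W\ge2$. Let $w_1\le\dots\le w_{n-1}$ be the weights of a minimum spanning tree (MST). Following [PSX], define
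$$\mathrm{cost}_k=\sum_{j=1}^{n-k}w_j\quad(1\le k\le n),\qquad \mathrm{cost}(G)=\sum_{k=1}^n\mathrm{cost}_k .$$
Thus $\mathrm{cost}_k$ is the cost of the single-linkage clustering with $k$ clusters. There are two tasks, each to be solved with probability at least $3/4$.

* **Profile.** Output a representation of numbers $\widehat{\mathrm{cost}}_k$ with $\sum_k|\widehat{\mathrm{cost}}_k-\mathrm{cost}_k|\le\varepsilon\,\mathrm{cost}(G)$.
* **Total cost.** Estimate $\mathrm{cost}(G)$ within a factor $1\pm\varepsilon$.

A solution to the first task solves the second by summation. These definitions describe the *distance setting*. In the *similarity setting*, $w_1\ge\dots\ge w_{n-1}$ are instead the weights of a maximum spanning tree.

The algorithm knows $n$, $W$ and $\varepsilon$. Our upper bounds use only sequential access to adjacency lists: a query returns the next neighbor and the edge weight, or reports that the list has ended. Arithmetic and uniform random draws take unit time. Our lower bounds allow degree queries and unit-cost access to any position of any list.

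### 1.2 Previous results

The best bounds I know for single-linkage costs are those of Peng, Sohler and Xu [PSX]. For MST weight, the classical bounds are due to Chazelle, Rubinfeld and Trevisan [CRT]. The table compares them with ours, for integer weights and large $n$.

| Problem | Upper bound | Lower bound | This paper |
|---|---|---|---|
| Distance profile and total cost [PSX] | $O(\frac{d\sqrt W}{\varepsilon^3}\log^4\frac{dW}\varepsilon)$ | $\Omega(\frac{d\sqrt W}{\varepsilon^2})$ | $\Theta(\frac{d\sqrt W\log W}{\varepsilon^2})$ |
| Similarity profile and total cost [PSX] | $O(\frac{dW}{\varepsilon^3}\log^4\frac{dW}\varepsilon)$ | $\Omega(\frac{dW}{\varepsilon^2})$ | $\Theta(\frac{dW}{\varepsilon^2})$ |
| MST weight [CRT] | $O(\frac{dW}{\varepsilon^2}\log\frac{dW}\varepsilon)$ | $\Omega(\frac{dW}{\varepsilon^2})$ | $\Theta(\frac{dW\log W}{\varepsilon^2})$ |

Two later papers are closely related. Patlin and van den Brand [PB] gave a simpler $\widetilde O(dW/\varepsilon^2)$ algorithm for MST weight that reduces the logarithmic overhead in queries.

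Palit, Pallavoor, Raskhodnikova and Varma [PPRV] proved that testing connectedness with proximity parameter $\alpha$ needs $\Omega(\alpha^{-1}\log\frac1{\alpha d})$ queries, when $\alpha$ is polynomially small in $d$ and $n$ is large. So a logarithmic overhead is already known to be necessary for telling one component from many. Our lower bounds show that the logarithm *multiplies* the factor $\varepsilon^{-2}$, and they require no relation between $d$ and $W$. Our proofs do not use [PB] or [PPRV].

### 1.3 New results

**Theorem 1 (algorithms).** Let $0<\varepsilon<1$. For real weights in $[1,W]$, and without knowledge of $d$:

* (a) The distance profile and total cost can be approximated in expected time $O(d\varepsilon^{-2}\sqrt W\log W)$.
* (b) The similarity profile and total cost can be approximated in expected time $O(d\varepsilon^{-2}W)$.
* (c) The MST weight can be approximated within $1\pm\varepsilon$, with probability at least $3/4$, in expected time $O(d\varepsilon^{-2}W\log W)$.

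In (a) and (b), the profile is represented by $L=O(\varepsilon^{-1}\log W)$ records of constant size, and any $\widehat{\mathrm{cost}}_k$ can be evaluated in time $O(\log L)$.

**Theorem 2 (query complexity).** Let $n\ge10^5$ and $4\le d\le n$ be integers, and let $W\ge2$ and $0<\varepsilon\le10^{-5}$. On $n$-vertex graphs of average degree at most $d$, the optimal worst-case expected number of queries is:

* (a) $\Theta(d\min\{n,\varepsilon^{-2}\sqrt W\log W\})$ for the distance profile, and also for the total cost.
* (b) $\Theta(d\min\{n,\varepsilon^{-2}W\})$ for the similarity profile, and also for the total cost.
* (c) $\Theta(d\min\{n,\varepsilon^{-2}W\log W\})$ for the MST weight.

All implied constants are absolute. The lower bounds hold for simple graphs of maximum degree at most $d$ with weights in $\{1,W\}$.

The upper bounds in Theorem 2 follow by running the algorithm of Theorem 1 or reading the whole graph. The choice depends only on $n$, $W$ and $\varepsilon$.

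Part (a) is the main result, and both of its bounds are new. In (b) the upper bound is new, and the lower bound extends that of [PSX] to small $n$. In (c) the main contribution is the lower bound, which shows that the $\Omega(dW/\varepsilon^2)$ bound of [CRT] is not tight.

### 1.4 Methods

As in [CRT, PSX], we express costs through the numbers of components of threshold graphs. The algorithm of [PSX] estimates each count it uses to high accuracy. We use rough but *unbiased* estimates, independent across thresholds. Their first-order errors largely cancel, and the nonlinearity of the profile contributes only a second-order error.

The lower bound rests on two facts. A random permutation of $N$ elements has about $\ln N$ cycles. Yet $\Omega(N)$ queries are needed to distinguish it from a single random cycle. The second fact is known in cryptography (see Minaud and Seurin [MS]), and we prove the form we need. Reducing from a biased coin and padding with irrelevant edges are ideas from [CRT, PSX].

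## 2. An unbiased estimator for the number of components

Let $F$ be a spanning subgraph of $G$ whose edges are determined by a weight threshold. Suppose $F$ has $c$ components, and put $x=c/n$.

**Lemma 3.** For any $K\ge1$, one can sample a random variable $Y\ge0$ with
$$\mathbb EY=x,\qquad \mathbb EY^2\le x+\frac{1-x}K,\qquad \operatorname{Var}Y\le(1-x)\Big(x+\frac1K\Big).$$
The expected number of queries is at most $(d+1)(2+\ln K)$, and the expected time is of the same order. The procedure does not use $d$.

The procedure is a randomly stopped search with a degree-proportional budget, as in [CRT]. We change the stopping law and divide by the total probability of discovering the component, in the manner of Horvitz and Thompson [HT].

*Proof.* Reading the list of $v$ in $G$ takes $a(v)=\deg_G(v)+1$ queries. So a breadth-first search of a component $C$ of $F$ takes exactly $a(C)=\sum_{u\in C}a(u)$ queries, from any starting vertex. Define the nonincreasing function
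$$\psi(t)=1\quad(0\le t\le1),\qquad \psi(t)=\frac{K}{t(t+K-1)}\quad(t\ge1).$$

Choose a uniform vertex $v$ and an independent uniform $U\in(0,1]$. Search the component $C$ of $v$, making the $q$-th query only if $U\le\psi(q/a(v))$. If the search is cut off, return $Y=0$. Otherwise all degrees in $C$ are known, and we return
$$Y=\frac1{p(C)},\qquad\text{where}\quad p(C)=\sum_{u\in C}\psi\Big(\frac{a(C)}{a(u)}\Big).$$

*Moments.* The search from $v$ finishes with probability $\psi(a(C)/a(v))$. So a given component $C$ is fully explored with probability $p(C)/n$. Hence
$$\mathbb EY=\frac cn,\qquad \mathbb EY^2=\frac1n\sum_C\frac1{p(C)}.$$
Put $\alpha_u=a(u)/a(C)$, so that $\sum_{u\in C}\alpha_u=1$. By Cauchy–Schwarz,
$$p(C)=K\sum_{u\in C}\frac{\alpha_u^2}{1+(K-1)\alpha_u}\ge\frac K{|C|+K-1}.$$
Thus $1/p(C)\le1+(|C|-1)/K$. Summing over components gives the bound on $\mathbb EY^2$. Subtracting $x^2$ gives the bound on the variance.

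*Cost.* For $t\ge1$ we have $\psi(t)\le\min\{1/t,K/t^2\}$. Given $v$, the expected number of queries is therefore at most
$$\sum_{q\ge1}\psi(q/a(v))\le a(v)\int_0^\infty\psi(t)\,dt\le a(v)(2+\ln K).$$
The mean of $a(v)$ is $d+1$. With visited vertices kept in a hash table, the expected time is linear in the number of queries. ∎

## 3. The distance profile: proof of Theorem 1(a)

Write $z_+=\max\{z,0\}$. Set $\eta=\varepsilon/1200$ and $\tau_i=(1+\eta)^i$, and let $L$ be the least integer with $\tau_L\ge W$. Sums over $i$ range over $0\le i<L$, where $\tau_i<W$.

### 3.1 Two elementary estimates

By concavity in $\eta\in[0,1]$, we have $1-(1+\eta)^{-1/4}\ge(1-2^{-1/4})\eta\ge\eta/8$. Summing a geometric series gives
$$\sum_{i:\ \tau_i\le J}\tau_i^{\beta}\le\frac{8J^\beta}\eta\qquad(J>0,\ \beta\ge1/4).\tag{1}$$

Next, for integers $c,k$ and real $e$, define $R_{c,e}(k)$ by
$$(c+e-k)_+-(c-k)_+=e\,\mathbf 1[k<c]+R_{c,e}(k).\tag{2}$$
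If $e\ge0$, then $R_{c,e}(k)=\mathbf 1[k\ge c]\,(e-(k-c))_+$. If $e<0$, then $R_{c,e}(k)=\mathbf 1[k<c]\,(|e|-(c-k))_+$. In both cases
$$R_{c,e}\ge0,\qquad \sum_{k\in\mathbb Z}R_{c,e}(k)\le|e|+\frac{e^2}2\le e^2+\frac12.\tag{3}$$

### 3.2 The rounded profile

Rounding a weight $w$ up to a power of $1+\eta$ gives $1+\sum_i\eta\tau_i\mathbf 1[w>\tau_i]$. Let $P_k$ be the value of $\mathrm{cost}_k$ after this rounding. Then
$$\mathrm{cost}_k\le P_k\le(1+\eta)\,\mathrm{cost}_k.\tag{4}$$

Let $c_i$ be the number of components of the spanning subgraph $F_i$ formed by the edges of weight at most $\tau_i$. By Kruskal's algorithm, exactly $c_i-1$ MST edges are heavier than $\tau_i$. After the $k-1$ heaviest edges are deleted, $(c_i-k)_+$ of these remain. Therefore
$$P_k=n-k+\sum_i\eta\tau_i\,(c_i-k)_+.\tag{5}$$

### 3.3 The algorithm

1. If $W>\eta n^2$, read the graph, run Kruskal's algorithm, and set $\hat c_i=c_i$ for all $i$.
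2. Otherwise, for each $i$, apply Lemma 3 to $F_i$ with $K=\sqrt W$ and draw
$$s_i=\big\lceil(W\tau_i)^{1/4}/\eta\big\rceil$$
samples. Let $\hat c_i$ be $n$ times their average. All samples are independent.
3. Store the $\hat c_i$. They represent
$$\widehat{\mathrm{cost}}_k=n-k+\sum_i\eta\tau_i\,(\hat c_i-k)_+ .$$

*Running time.* In step 1 we have $n<\sqrt{W/\eta}$, so the time $O(dn\log n+L)$ is within the claimed bound. In step 2, (1) gives
$$\sum_is_i\le\frac{2W^{1/4}}\eta\sum_i\tau_i^{1/4}\le\frac{16\sqrt W}{\eta^2},$$
and each sample takes expected time $O(d\log W)$.

In step 3, sort the $\hat c_i$ and store partial sums of $\eta\tau_i$ and $\eta\tau_i\hat c_i$ in that order. This takes time $O(L\log L)=O(\sqrt W/\varepsilon^2)$. Each $\widehat{\mathrm{cost}}_k$ can then be evaluated by binary search. The total $\sum_k\widehat{\mathrm{cost}}_k$ is a sum of $L+1$ arithmetic series and takes time $O(L)$.

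### 3.4 The error

If step 1 applies, correctness follows from (4). So assume $W\le\eta n^2$. Then
$$1+\sum_i\eta\tau_i=\tau_L\le2W\le2\eta n^2.\tag{6}$$
Put
$$x_i=c_i/n,\qquad S=1+\sum_i\eta\tau_ix_i^2\ \ge1,\qquad e_i=\hat c_i-c_i .$$

**The size of the cost.** For integers $c\ge1$ we have $\binom c2\ge(c^2-1)/4$. By (4), (5) and (6),
$$(1+\eta)\,\mathrm{cost}(G)\ge\sum_kP_k=\binom n2+\sum_i\eta\tau_i\binom{c_i}2\ge\frac{n^2S-\tau_L}4\ge\frac{n^2S}8.\tag{7}$$

**The variance at one threshold.** The $x_i$ are nonincreasing and at most $1$. Hence
$$S\ge x_i^2\Big(1+\sum_{j<i}\eta\tau_j\Big)=\tau_ix_i^2.\tag{8}$$
By Lemma 3, one sample at threshold $i$ has variance at most $x_i+W^{-1/2}\le2\sqrt{S/\tau_i}$. The errors $e_i$ are thus independent, have mean zero, and satisfy
$$\mathbb Ee_i^2\le2\eta n^2S^{1/2}W^{-1/4}\tau_i^{-3/4}.\tag{9}$$

By (2), the error at level $k$ splits into a linear part and a remainder:
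$$\widehat{\mathrm{cost}}_k-P_k=\Lambda_k+\sum_i\eta\tau_iR_{c_i,e_i}(k),\qquad \Lambda_k=\sum_{i:\ c_i>k}\eta\tau_ie_i .$$

**The remainder.** By (3), (6), (9) and (1),
$$\mathbb E\sum_k\sum_i\eta\tau_iR_{c_i,e_i}(k)\le2\eta^2n^2S^{1/2}W^{-1/4}\sum_i\tau_i^{1/4}+\eta n^2\le17\eta n^2S.\tag{10}$$

**The linear part.** If $c_i>k$, then (8) gives
$$\tau_i\le J(k):=\min\{W,\ Sn^2/k^2\}.$$
The index set in $\Lambda_k$ is deterministic, so variances add. By (9) and (1),
$$\mathbb E\Lambda_k^2\le2\eta^3n^2S^{1/2}W^{-1/4}\sum_{i:\ \tau_i\le J(k)}\tau_i^{5/4}\le16\eta^2n^2S^{1/2}W^{-1/4}J(k)^{5/4}.$$
The function $J$ is nonincreasing. With $k_0=n\sqrt{S/W}$,
$$\sum_{k=1}^nJ(k)^{5/8}\le W^{5/8}\Big(k_0+\int_{k_0}^\infty(k_0/t)^{5/4}\,dt\Big)=5W^{5/8}k_0=5nS^{1/2}W^{1/8}.$$
Using $\mathbb E|\Lambda_k|\le(\mathbb E\Lambda_k^2)^{1/2}$, we get
$$\sum_k\mathbb E|\Lambda_k|\le20\eta n^2S^{3/4}\le20\eta n^2S.\tag{11}$$

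**Conclusion.** Combining (4), (10), (11) and (7),
$$\mathbb E\sum_k|\widehat{\mathrm{cost}}_k-\mathrm{cost}_k|\le\eta\,\mathrm{cost}(G)+37\eta n^2S\le300\eta\,\mathrm{cost}(G)=\frac\varepsilon4\,\mathrm{cost}(G).$$
Markov's inequality completes the proof. ∎

## 4. The other upper bounds

### 4.1 Similarity: proof of Theorem 1(b)

Keep $\eta$, $\tau_i$ and the rounding from Section 3, so that (4) still holds. Let $F_i$ now consist of the edges of weight greater than $\tau_i$, and let $r_i$ be $n$ minus its number of components. Exactly $r_i$ edges of a maximum spanning tree are heavier than $\tau_i$. Writing $h=n-k$, we have
$$P_k=h+\sum_i\eta\tau_i\min\{r_i,h\}.$$

If $W>\eta n^2$, compute the $r_i$ exactly, as before. Otherwise (6) holds. In that case, apply Lemma 3 to each $F_i$ with $K=1$, draw $\lceil\sqrt{W\tau_i}/\eta\rceil$ independent samples with average $\bar Y_i$, and set $\hat r_i=n(1-\bar Y_i)$. Define $\widehat{\mathrm{cost}}_k$ by substituting $\hat r_i$ for $r_i$ in the formula for $P_k$.

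By (1), there are at most $16W/\eta^2$ samples, each of expected cost $O(d)$. Storage and evaluation work as in Section 3.3.

For the analysis, put $y_i=r_i/n$, $S=1+\sum_i\eta\tau_iy_i$ and $e_i=\hat r_i-r_i$. For $r,h\in[0,n-1]$ we have $\min\{r,h\}\ge rh/(n-1)$. Therefore
$$(1+\eta)\,\mathrm{cost}(G)\ge\sum_kP_k\ge\binom n2+\frac n2\sum_i\eta\tau_ir_i\ge\frac{n^2S}4.$$

The $y_i$ are nonincreasing and at most $1$, so $\tau_iy_i\le S$, as in (8). By Lemma 3, one sample has variance at most $2y_i\le2S/\tau_i$. Hence, by (1),
$$\sum_i\eta^2\tau_i^2\,\mathbb Ee_i^2\le2\eta^3n^2SW^{-1/2}\sum_i\tau_i^{1/2}\le16\eta^2n^2S.\tag{12}$$

Since $\min\{r,h\}=r-(r-h)_+$, equation (2) gives
$$\widehat{\mathrm{cost}}_k-P_k=\sum_{i:\ r_i\le h}\eta\tau_ie_i-\sum_i\eta\tau_iR_{r_i,e_i}(h).$$
By independence and (12), the first sum has expected absolute value at most $4\eta n\sqrt S$ for each $k$. By (3), (6), (12) and $\tau_i\ge1$, the second sum has expected total over all $k$ at most
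$$\sum_i\eta\tau_i\big(\mathbb Ee_i^2+\tfrac12\big)\le17\eta n^2S.$$
The expected $\ell_1$ error is thus at most $\eta\,\mathrm{cost}(G)+21\eta n^2S\le(\varepsilon/4)\,\mathrm{cost}(G)$. Apply Markov's inequality. ∎

This also improves the $\widetilde O(n/\varepsilon^7)$ bound of [PSX] for similarities that form a metric.

**Corollary 4.** If the similarities form a metric on $n$ points, accessed by pair queries, then the profile and total cost can be approximated in expected time $O(n/\varepsilon^2)$.

*Proof.* Compute the largest weight $\rho$ at an arbitrary point. The diameter $\Delta$ lies in $[\rho,2\rho]$. Every point has an edge of weight at least $\Delta/2$ to one end of a fixed diametral pair. So the edges of weight at least $\rho/2$ form a connected spanning graph. Raising all smaller weights to $\rho/2$ therefore leaves the maximum spanning tree weights unchanged. Rescale, and apply Theorem 1(b) with $W=4$ and $d=n-1$. ∎

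### 4.2 MST weight: proof of Theorem 1(c)

If $W>n$, run Kruskal's algorithm in time $O(dn\log n)=O(dW\log W)$.

Otherwise, let $T$ be the MST weight, so that $W\le n\le2T$. Let $c(\tau)$ count the components of the subgraph of edges of weight at most $\tau$. Then $T=\int_0^W(c(\tau)-1)\,d\tau$.

Choose $\tau$ uniformly in $[0,W]$, draw $Y$ from Lemma 3 for this subgraph with $K=W$, and put $Z=nWY-W$. Then $\mathbb EZ=T$ and
$$\operatorname{Var}Z\le n^2W^2\big(\mathbb EY+1/W\big)=nW(T+W)+n^2W\le10WT^2.$$
By Chebyshev's inequality, the average of $\lceil40W/\varepsilon^2\rceil$ independent copies suffices. Each takes expected time $O(d\log W)$. ∎

## 5. Lower bounds

Throughout this section, $n,d,W,\varepsilon$ are as in Theorem 2. A profile estimate yields a total cost estimate with no further queries, so it suffices to treat the scalar problems.

### 5.1 Two tools

**Lemma 5.** Consider an adaptive process that makes *trials* at finitely many *sites*. No trial is made at a site after its first *hit*. Suppose that, conditioned on the past, a trial at a site with $r$ earlier trials is a hit with probability $1/(m-r)$. Then
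$$\mathbb E[\text{number of hits}]\le\frac4m\,\mathbb E[\text{number of trials}].$$

*Proof.* A trial with $r<m/2$ is a hit with probability at most $2/m$. So the expected number of such hits is at most $2/m$ times the expected number of trials.

Every other hit occurs at a site that has received more than $m/2$ trials, and each site has at most one hit. So these hits number at most $2/m$ times the number of trials. ∎

For an integer $M\ge6400$, put
$$\gamma=\max\{2\cdot10^4\varepsilon,\ 20/\sqrt M\}\le1/4 .$$
For a sign $\sigma\in\{+,-\}$, let $\Pr_\sigma$ denote probability when $b\in\{0,1\}^M$ has independent bits of mean $1/2+\sigma\gamma$.

**Lemma 6.** Suppose each $b\in\{0,1\}^M$ determines a random input $G_b$. Let $\Phi$ be a positive function of the input, and let $\lambda>0$. Assume the following.

* **Simulation.** Any algorithm making at most $Q$ expected queries on each input can be simulated on $G_b$ by reading at most $Q/\lambda$ bits of $b$ in expectation, for every $b$.
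* **Gap.** There are $0<\phi_-<\phi_+$ with $\phi_+-\phi_->10^{-4}\gamma\phi_+$ such that $\Pr_+[\Phi(G_b)\ge\phi_+]\ge11/12$ and $\Pr_-[\Phi(G_b)\le\phi_-]\ge11/12$.

Then estimating $\Phi$ within $1\pm\varepsilon$ with probability $3/4$ requires $Q=\Omega(\lambda\min\{M,\varepsilon^{-2}\})$.

*Proof.* The gap exceeds $2\varepsilon\phi_+$, so $(1-\varepsilon)\phi_+>(1+\varepsilon)\phi_-$. Thresholding the simulated estimate therefore identifies $\sigma$ with probability at least $3/4-1/12=2/3$, under either sign.

Consider the transcript of the simulator, consisting of its random choices and the bits it reads. Its laws under the two signs have total variation distance at least $1/3$. By Pinsker's inequality, their Kullback–Leibler divergence is at least $2/9$.

Each newly read bit contributes divergence at most $(2\gamma)^2/(1/4-\gamma^2)\le64\gamma^2/3$. By the chain rule, the total divergence is at most $(64\gamma^2/3)\,Q/\lambda$. Hence $Q\ge\lambda/(96\gamma^2)$. ∎

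### 5.2 Proof of Theorem 2(a) and (c)

Put $K=\sqrt W$ for the total cost and $K=W$ for the MST weight. Define
$$N^*=\lfloor4K(1+\ln K)\rfloor,\qquad N=\min\{N^*,\lfloor n/19200\rfloor\},\qquad M=\lfloor n/(3N)\rfloor,\qquad \nu=MN .$$
Then $N\ge4$, $M\ge6400$ and $n/6\le\nu\le n/3$.

Let $H=H_N=\sum_{j\le N}1/j\ge2$. The ratio $H_j/j$ decreases with $j$, and $H_{N^*}\ge\ln(N^*+1)\ge\ln(4K)\ge1+\ln K$. Hence
$$\frac HN\ge\frac1{4K}.\tag{13}$$
Let $D$ be the largest even integer not exceeding $\min\{d-2,\nu-1\}$. Then $D\ge2$ and $d/6\le D+2\le d$.

**The random permutation.** Split $\mathbb Z_\nu$ into $M$ fixed blocks of size $N$. Given $b$, choose a permutation $\pi$ that preserves each block, independently across blocks:

* If $b_i=1$, then $\pi$ is a uniform permutation of block $i$.
* If $b_i=0$, then $\pi$ is a uniform $N$-cycle on block $i$.

**The graph $G_b$.** For each $j\in\mathbb Z_\nu$, create three vertices $u_j,z_j,v_j$ and the following edges:

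* the edges $u_jz_j$ and $z_jv_j$, of weight $1$;
* the *secret* edge $v_ju_{\pi(j)}$, of weight $1$;
* the edges $u_ju_{j+\ell}$ and $v_jv_{j+\ell}$ for $1\le\ell\le D/2$, of weight $W$.

Attach the remaining $n-3\nu$ vertices to $z_0$ as a path of weight-$1$ edges. Put every adjacency list in an independent, uniformly random order.

The graph is simple and connected, and its maximum degree is $D+2\le d$. Only the secret edges depend on $\pi$. The components of the weight-$1$ subgraph correspond to the cycles of $\pi$. If $\pi$ has $c$ cycles, an MST therefore has exactly $c-1$ edges of weight $W$, and
$$\mathrm{cost}(G_b)=\binom n2+(W-1)\frac{c(c-1)}2,\qquad \mathrm{MST}(G_b)=n-1+(W-1)(c-1).\tag{14}$$

We now verify the two hypotheses of Lemma 6.

**Simulation, step 1: from graph queries to permutation queries.** All degrees are independent of $\pi$, and so are the lists of all vertices other than the $u_j$ and $v_j$. The list of each $u_j$ or $v_j$ is a uniform ordering of $D+1$ known entries and one secret entry.

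The simulator generates these orderings as they are queried. Suppose $r$ positions of a list have been revealed and none is the secret one. Then a new position is the secret one with probability $1/(D+2-r)$. Only when the secret position is first found does the simulator need a value of the permutation: $\pi(j)$ at $v_j$, or $\pi^{-1}(j)$ at $u_j$.

Apply Lemma 5 with the lists as sites. The expected number of permutation queries is at most $4Q/(D+2)$.

**Simulation, step 2: from permutation queries to bits.** The simulator also generates $\pi$ as it is queried. Arcs $j\to\pi(j)$ that are already known are answered from memory.

Consider a block $i$ whose bit has not been read and in which $r$ arcs are known. We maintain the invariant that these arcs contain no cycle. They then form $N-r$ disjoint directed paths, counting isolated elements as paths.

A new query $\pi(j)$ asks for the successor of the last element of some path $A$. Contracting the paths shows that the answer has the following conditional law.

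* If $b_i=1$, it is uniform over the first elements of all $N-r$ paths.
* If $b_i=0$ and $N-r\ge2$, it is uniform over the first elements of the paths other than $A$.
* If $N-r=1$, it is the first element of $A$, for either value of $b_i$.

The simulator declares a hit with probability $1/(N-r)$ and then acts as follows.

* On a miss, it returns the first element of a uniform path other than $A$. It does not read $b_i$, and the invariant is preserved.
* On a hit, it reads $b_i$. If $b_i=1$ or $N-r=1$, it returns the first element of $A$. Otherwise it returns the first element of a uniform path other than $A$.

For either value of $b_i$, this produces exactly the required law. Queries to $\pi^{-1}$ are handled symmetrically, with first and last elements exchanged. Once $b_i$ has been read, later queries in block $i$ are answered from their true conditional law.

Apply Lemma 5 with the blocks as sites and $m=N$. The expected number of bits read is at most
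$$\frac4N\cdot\frac{4Q}{D+2}.$$
So the simulation hypothesis holds with $\lambda=N(D+2)/16\ge dN/96$.

**The gap.** The number of cycles of a uniform permutation of $N$ elements is distributed as a sum of independent Bernoulli variables with means $1,1/2,\dots,1/N$. So it has mean $H$ and second moment at most $H^2+H\le2H^2$.

Under $\Pr_\sigma$ the blocks are independent. With $\mu=M(H+1)/2$, we obtain
$$\mathbb Ec=\mu+\sigma\gamma M(H-1),\qquad \operatorname{Var}c\le2MH^2.$$
By Chebyshev's inequality,
$$\Pr\nolimits_\sigma\big[\,|c-\mathbb Ec|>\gamma MH/4\,\big]\le\frac{32}{\gamma^2M}\le\frac{32}{400}<\frac1{12}.$$
Put $c_\pm=(1\pm\gamma/4)\mu$. Since $H-1\ge H/2$ and $MH\ge\mu$, it follows that
$$\Pr\nolimits_+[c\ge c_+]\ge\frac{11}{12},\qquad \Pr\nolimits_-[c\le c_-]\ge\frac{11}{12}.$$
Also, (13) gives $\mu\ge MH/2\ge\nu/(8K)$, so $n\le48K\mu$.

Let $f(c)$ be the relevant expression in (14). It is increasing for real $c\ge1$. Set $\phi_\pm=f(c_\pm)$, and recall that $W-1\ge W/2$.

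For the total cost, where $K=\sqrt W$,
$$\phi_+-\phi_-=\frac{W-1}2\cdot\frac{\gamma\mu}2\,(2\mu-1)\ge\frac{\gamma W\mu^2}8,\qquad \phi_+\le\frac{n^2}2+W\mu^2\le1153\,W\mu^2 .$$
For the MST weight, where $K=W$,
$$\phi_+-\phi_-\ge\frac{\gamma W\mu}4,\qquad \phi_+\le n+2W\mu\le50\,W\mu .$$
In both cases $\phi_+-\phi_->10^{-4}\gamma\phi_+$.

**Conclusion.** Since $MN\ge n/6$, Lemma 6 gives
$$Q=\Omega\big(dN\min\{M,\varepsilon^{-2}\}\big)=\Omega\big(d\min\{n,N\varepsilon^{-2}\}\big).$$
If $N=N^*$, then $N=\Theta(K\log W)$, and this is the claimed bound. Otherwise $N=\Omega(n)$, so $Q=\Omega(dn)$, which also implies the claim. ∎

### 5.3 Proof of Theorem 2(b)

Now put
$$D=\lfloor d/2\rfloor,\qquad N=\min\{\lfloor W\rfloor,\lfloor n/12800\rfloor\},\qquad M=\lfloor n/(2N)\rfloor .$$
Then $M\ge6400$ and $n/4\le MN\le n/2$.

On the vertex set $\{1,\dots,n\}$, join $u$ and $v$ whenever $1\le v-u\le D$. This graph is connected and has maximum degree at most $d$. For $1\le i\le M$, let group $i$ consist of the $ND$ edges whose smaller endpoint lies in $\{(i-1)N+1,\dots,iN\}$. Independently mark one uniform edge in each group. The marked edge of group $i$ has weight $W$ if $b_i=1$. All other edges have weight $1$.

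**Simulation.** The bit $b_i$ is needed only when the marked edge of group $i$ is inspected. Apply Lemma 5 with the groups as sites, first inspections of edges as trials, and $m=ND$. This gives $\lambda=ND/4$.

**The gap.** The marked edges have distinct smaller endpoints. They form a forest, because the least vertex of a cycle would be the smaller endpoint of two of its edges. With $r=\sum_ib_i$, the total similarity cost is therefore
$$f(r)=\binom n2+(W-1)\,r\Big(n-\frac{r+1}2\Big).$$
On $[0,M]$ we have $f'(r)=(W-1)(n-r-\tfrac12)\ge Wn/8$. Since $n\le4MW$, we also have $f(r)\le n^2/2+WnM\le3WnM$.

By Chebyshev's inequality, $|r-\mathbb Er|\le\gamma M/2$ except with probability at most $1/(\gamma^2M)\le1/400$. So the probability conditions of Lemma 6 hold for $\phi_\pm=f((1\pm\gamma)M/2)$. Moreover,
$$\phi_+-\phi_-\ge\gamma MWn/8\ge\gamma\phi_+/24.$$

Lemma 6 gives $Q=\Omega(d\min\{n,N\varepsilon^{-2}\})$. Since $N=\Theta(\min\{W,n\})$, this is $\Omega(d\min\{n,W\varepsilon^{-2}\})$. ∎

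## References

[CRT] B. Chazelle, R. Rubinfeld and L. Trevisan. Approximating the minimum spanning tree weight in sublinear time. *SIAM J. Comput.* 34(6):1370–1379, 2005.

[HT] D. G. Horvitz and D. J. Thompson. A generalization of sampling without replacement from a finite universe. *J. Amer. Statist. Assoc.* 47:663–685, 1952.

[MS] B. Minaud and Y. Seurin. The iterated random permutation problem with applications to cascade encryption. *CRYPTO* 2015. IACR ePrint 2015/504.

[PB] G. Patlin and J. van den Brand. Sublinear-time algorithm for MST-weight revisited. *SOSA* 2025.

[PPRV] D. Palit, R. K. S. Pallavoor, S. Raskhodnikova and N. Varma. Testing connectedness and edge connectedness. arXiv:2610.21299, 2026.

[PSX] P. Peng, C. Sohler and Y. Xu. Sublinear algorithms for estimating single-linkage clustering costs. arXiv:2510.11547, 2025.
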